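\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cantor maximal operators via random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B25; Secondary: 28A80, 60G57.}

\begin{abstract}
We give a short proof of the theorem of P.~Shmerkin and V.~Suomala on the maximal
operator of a random Ahlfors-regular Cantor measure of dimension $s>1/2$. The proof
gives more: almost surely the operator maps $L^p(\R)$ to $L^q(\R)$ whenever
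$1/s<p\le q<p/(1-s)$, which is optimal except possibly for the line $q=p/(1-s)$.
In place of estimates for multiple intersections, we replace the test sets by small
random samples and apply Hoeffding's inequality to a sum of independent signs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal averages over Cantor sets}

To a compactly supported probability measure $\nu$ on $\R^d$ one associates the
restricted maximal operator
\[
M_\nu f(x)=\sup_{r\in[1,2]}\int|f(x+ry)|\,d\nu(y).
\]
For surface measure on a sphere, its $L^p$ bounds go back to Stein \cite{Stein} and
Bourgain \cite{Bourgain86}. Rubio de Francia \cite{RdF} obtained bounds for general
measures whose Fourier transform decays with an exponent larger than $1/2$. No singular
measure on the line has that much decay, so the case $d=1$ calls for other methods.

The first results on the line are due to {\L}aba and Pramanik \cite{LP}. For each
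$s\in(2/3,1)$ they constructed a measure on a Cantor set of dimension $s$ for which
$M_\nu$ is bounded on $L^p$ when $p>(2-s)/s$, and they asked for the best range of $p$.
Later, {\L}aba \cite{Laba} proved Sobolev space estimates for some self-similar
measures of arbitrarily small dimension. Shmerkin and Suomala \cite{SS} obtained $L^p$
bounds for a natural random measure of any dimension $s\in(1/2,1)$, and reached the
optimal range $p>1/s$ when $s=3/4,\,5/6,\,7/8,\ldots$

The proofs in \cite{LP} and \cite{SS} both pass to the adjoint of a linearized
operator and expand its $L^d$ norm for an even integer $d$. One must then control the
intersections of $d$ affine copies of the random set, with $d$ unbounded as $s\to1$.
Our aim is to prove the theorem of \cite{SS} without this step. The argument below
never compares more than two affine copies, and it is the same for every $s\in(1/2,1)$.

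\subsection{The random measure}\label{subsec:model}

We use the model of \cite[\S1.2]{SS}. Fix $s\in(0,1)$ and put
$\beta_k=2^{\lfloor sk\rfloor}$, so that
\[
2^{sk-1}<\beta_k\le 2^{sk}.
\]
We define families $\cI_k$, each made of $\beta_k$ closed dyadic intervals of length
$2^{-k}$, beginning with $\cI_0=\{[1,2]\}$. If $\beta_{k+1}=2\beta_k$, then
$\cI_{k+1}$ consists of both halves of every $I\in\cI_k$. If $\beta_{k+1}=\beta_k$, we
call $k$ a \emph{random step}, and $\cI_{k+1}$ consists of one half of every
$I\in\cI_k$, selected by a fair coin. All the coins are independent. Let
\[
A_k=\bigcup_{I\in\cI_k}I,\qquad A=\bigcap_k A_k,\qquad
\nu_k=\frac{2^k}{\beta_k}\one_{A_k}.
\]
For $k\ge j$, the probability measure $\nu_k(y)\,dy$ gives mass $1/\beta_j$ to every
member of $\cI_j$. Hence these measures have a weak$^*$ limit $\nu$, which is an
Ahlfors $s$-regular probability measure on $A$.

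\subsection{Main result}

The statement we set out to prove is the following.

\begin{thm}[{\cite[Theorem 1.3]{SS}}]\label{thm:SS}
For $s\in(1/2,1)$, put $d=2\lceil\frac{1}{2-2s}-1\rceil$,
$\theta_0=(ds+1-d)/2>0$, $\xi_0=d+1-(d+2)s\ge0$ and
\[
p_0=\frac{(2+d)\theta_0+d\xi_0}{(1+d)\theta_0+(d-1)\xi_0}.
\]
Almost surely, $M_\nu\colon L^p(\R)\to L^q(\R)$ is bounded for all $p>p_0$ and
$p\le q\le p/(p_0-1)$.
\end{thm}

Our argument gives it in a stronger form.

\begin{thm}\label{thm:maximal}
Let $s\in(1/2,1)$. Almost surely, $M_\nu\colon L^p(\R)\to L^q(\R)$ is bounded for all
$p,q$ such that
\[
\frac1s<p\le q<\frac{p}{1-s}.
\]
\end{thm}

To see that this contains Theorem \ref{thm:SS}, note that $\theta_0+\xi_0/2=1-s$.
Therefore
\[
\frac{p_0}{p_0-1}=d+\frac{2\theta_0}{\theta_0+\xi_0}
\le d+\frac{2\theta_0}{1-s}=\frac{1}{1-s},
\]
which gives $p_0\ge1/s$ and $1/(p_0-1)\le s/(1-s)<1/(1-s)$. The case $p=q=\infty$ is
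trivial.

\begin{rem}
For $p<\infty$, boundedness of $M_\nu\colon L^p\to L^q$ forces $p>1/s$ and
$p\le q\le p/(1-s)$, so only the line $q=p/(1-s)$ is left undecided. Testing on
indicators of long intervals gives $q\ge p$. If $f$ is the indicator of the
$2^{-k}$-neighbourhood of $A_k$, then $\|f\|_p\lesssim2^{-k(1-s)/p}$ and $M_\nu f=1$ on
$[0,2^{-k}]$, whence $q\le p/(1-s)$. Finally, as a variant of \cite[Lemma 1.2]{SS}, take
\[
f=\sum_{j\ge1}j^{-1}2^{sj}\one_{[-2^{1-j},2^{1-j}]},
\]
which lies in $L^p$ for $p\le1/s$. Given $y_0\in A$ and $x\in[-2y_0,-y_0]$, the choice
$r=-x/y_0$ shows that $M_\nu f(x)\ge\sum_j j^{-1}2^{sj}/\beta_j=\infty$.
\end{rem}

\begin{rem}
The proof is self-contained apart from Hoeffding's inequality for independent signs
and basic measure theory. In comparison with \cite{SS}, it needs no $d$-fold products,
no concentration for dependent variables, no decomposition according to the distance
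to the diagonals, no continuity estimates in the parameters, and no duality or
interpolation theorems. The hypothesis $s>1/2$ is used only to sum a geometric series.
As in \cite{SS}, nothing is obtained for $s\le1/2$.
\end{rem}

\begin{rem}
Several of the ideas are borrowed. Linearizing, testing on sets and working with the
differences $\nu_{k+1}-\nu_k$ follow \cite{LP}. From \cite{SS} we take the plan of
bounding each increment in terms of the previous stage, by concentration and a union
bound. Lemma \ref{lem:overlap} is the two-copy case of the transversality computation
in \cite[Lemma 3.4]{SS}. Replacing an average by an average over a small random sample
is Maurey's empirical method \cite{Pisier}, which was applied to suprema of random
sums in \cite{RV}. The closest use of it that we know is by Burstein, Catani and Krause
\cite{BCK}, who sample the test set in order to make a union bound possible for a
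random convolution operator on $\Z$. Counting sign patterns instead of using a net is
familiar from Vapnik--Chervonenkis theory, and the choice of the initial scale in
\S\ref{subsec:key} is in the spirit of \cite{Bourgain85}. The new point is the
inequality \eqref{eq:step}, which comes from sampling both variables of the linearized
operator.
\end{rem}

\section{Reduction of the main theorem to an estimate for sets}

We write $|\cdot|$ for Lebesgue measure, and $X\lesssim Y$ for $X\le CY$. All sets and
functions are Borel. (The superlevel sets of $M_\nu f$ are then projections of Borel
sets, and so are Lebesgue measurable.)

Let $E\subset\R$ and $F\subset[0,1]$ satisfy $0<|E|,|F|\le1$, and let
$r\colon F\to[1,2]$. Define
\begin{equation}\label{eq:lambda}
\lambda_k=\lambda_k(E,F,r)=\frac1{|F|}\int_F\int_E
\nu_k\Bigl(\frac{z-x}{r(x)}\Bigr)\,dz\,dx.
\end{equation}

\begin{thm}\label{thm:main}
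Let $s\in(1/2,1)$. Almost surely there is $K<\infty$ such that, for all $E,F,r$ as
above,
\[
\limsup_{k\to\infty}\lambda_k\le K\,|E|^s|F|^{-s(1-s)}\log_2\frac{2}{|E||F|}.
\]
\end{thm}

This is proved in Section \ref{sec:proof}. Passing from it to Theorem
\ref{thm:maximal} is routine.

\begin{proof}[Proof of Theorem \ref{thm:maximal} (assuming Theorem \ref{thm:main})]
Fix a realization for which the conclusion of Theorem \ref{thm:main} holds. In this
proof, constants may depend on $K,s,p,q$. The assumptions on $p$ and $q$ allow us to
choose $a,b,u$ with
\[
1/p<a<u<s,\qquad u(1-s)<b<1/q.
\]

Let $E$ be open with $0<|E|\le1$, let $0<\alpha<1$, and put
$F=\{x\in[0,1]:M_\nu\one_E(x)>\alpha\}$. The function
$(x,r)\mapsto\int\one_E(x+ry)\,d\nu(y)$ is lower semicontinuous. So for each $x\in F$
it exceeds $\alpha$ at some rational $r\in[1,2]$. Taking the first such $r$ in a fixed
enumeration defines a Borel function $r(x)$. Since $E$ is open and $r(x)\ge1$,
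\[
\alpha\le\liminf_{k\to\infty}\int\one_E(x+r(x)y)\,\nu_k(y)\,dy
\le\liminf_{k\to\infty}\int_E\nu_k\Bigl(\frac{z-x}{r(x)}\Bigr)\,dz
\quad(x\in F).
\]
If $|F|>0$, Fatou's lemma gives $\alpha\le\liminf\lambda_k$, and then Theorem
\ref{thm:main} gives
\[
\alpha\le\alpha^{u/s}\lesssim|E|^u|F|^{-u(1-s)}\log_2\frac2{|E||F|}
\lesssim|E|^a|F|^{-b}.
\]
Thus $|F|\lesssim\min\{1,(|E|^a/\alpha)^{1/b}\}$. As $1/b>q$ and $M_\nu\one_E\le1$,
integration against $\alpha^{q-1}\,d\alpha$ yields
\[
\|M_\nu\one_E\|_{L^q[0,1]}\lesssim|E|^a.
\]

Now suppose $\|f\|_p\le1$. For $j\ge1$, the set $\{|f|>2^j\}$ lies in a nonempty open
set $E_j$ with $|E_j|\le2^{1-jp}\le1$. Since
$|f|\le2+\sum_{j\ge1}2^{j+1}\one_{E_j}$ and $ap>1$,
\[
\|M_\nu f\|_{L^q[0,1]}\lesssim1+\sum_{j\ge1}2^{j(1-ap)}\lesssim1.
\]
On $[n,n+1]$, the function $M_\nu f$ depends only on the values of $f$ on $[n+1,n+5]$.
By homogeneity, translation invariance and $q\ge p$, every $f\in L^p(\R)$ therefore
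satisfies
\[
\|M_\nu f\|_q^q\lesssim\sum_{n\in\Z}\|f\|_{L^p[n+1,n+5]}^q\lesssim\|f\|_p^q.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline of proof}

For fixed $E,F,r$, the increment $\lambda_{k+1}-\lambda_k$ is a linear combination of
$\beta_k$ independent signs. There are too many triples $(E,F,r)$ for a union bound.
However, the increment is the mean of the analogous sum in which $E$ and $F$ are
replaced by samples of $m$ points each, and at scale $2^{-k}$ there are only
$2^{O(km)}$ different samples. So Hoeffding's inequality holds for all samples at once,
at the cost of a factor $\sqrt{km}$. What remains is a second moment computation, in
which the best choice is $m\approx(2^k|E|)^{1/2}$. The resulting bounds decay
geometrically in $k$ because $\beta_k$ grows faster than $2^{k/2}$.

\subsection{Notation and setup}

From now on, implicit constants depend only on $s$. For $I\in\cI_k$, let $I^-$ and
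$I^+$ be the left and right halves of $I$ without their right endpoints, and put
\[
h_I=\frac{2^k}{\beta_k}\bigl(\one_{I^-}-\one_{I^+}\bigr).
\]
Then
\begin{equation}\label{eq:h}
|h_I|\le\frac{2^k}{\beta_k}\one_I,\qquad\int|h_I|=\frac1{\beta_k},\qquad
\sum_{I\in\cI_k}|h_I|=\nu_k\quad\text{a.e.}
\end{equation}
If $k$ is not a random step, then $\nu_{k+1}=\nu_k$. If it is, then
\begin{equation}\label{eq:signs}
\nu_{k+1}-\nu_k=\sum_{I\in\cI_k}\eps_Ih_I\quad\text{a.e.},
\end{equation}
where, conditionally on $\cI_k$, the $\eps_I$ are independent and uniform in
$\{-1,1\}$.

An \emph{$m$-sample} is a point
$w=\bigl((x_i)_{i},(r_i)_{i},(z_j)_{j}\bigr)\in\R^m\times[1,2]^m\times\R^m$.
For such a point we write
\[
c_I(w)=\sum_{i,j=1}^m h_I\Bigl(\frac{z_j-x_i}{r_i}\Bigr).
\]

\subsection{The key lemmas}\label{subsec:key}

The randomness of $\nu$ enters only through the first of the next two lemmas. The
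second holds for every realization.

\begin{lemma}\label{lem:hoeffding}
Almost surely there is $K_0\in[1,\infty)$ such that, for every random step $k\ge1$,
every $1\le m\le2^k$ and every $m$-sample $w$,
\begin{equation}\label{eq:hoeffding}
\Bigl(\sum_{I\in\cI_k}\eps_Ic_I(w)\Bigr)^2\le K_0\,km\sum_{I\in\cI_k}c_I(w)^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:overlap}
For all $k$, all distinct $x,x'\in[0,1]$ and all $r,r'\in[1,2]$,
\[
\sum_{I\in\cI_k}\bigl|(x+rI)\cap(x'+r'I)\bigr|\lesssim2^{-k}|x-x'|^{-s}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming the lemmas)]
Fix a realization for which the conclusion of Lemma \ref{lem:hoeffding} holds, and
then fix $E,F,r$. Put
\[
\eta_k=\beta_k^{-1}\bigl(2^k|E||F|^{-s}\bigr)^{1/2}.
\]
We claim that, whenever $k\ge1$ and $2^k|E|\ge1$,
\begin{equation}\label{eq:step}
(\lambda_{k+1}-\lambda_k)^2\lesssim K_0\,k\,(\lambda_k\eta_k+\eta_k^2).
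\end{equation}

We may assume that $k$ is a random step. Let $N=2^k|E|$ and $m=\lceil\sqrt N\rceil$;
note that $m\le2^k$. Choose $x_1,\ldots,x_m\in F$ and $z_1,\ldots,z_m\in E$
independently, according to normalized Lebesgue measure on these sets. With
$r_i=r(x_i)$, this gives an $m$-sample $w$. We write $\EE$ for the expectation over
$w$ alone; the Cantor set and the signs $\eps_I$ stay fixed. Set
$g_I(i,j)=|h_I((z_j-x_i)/r_i)|$. By \eqref{eq:lambda}, \eqref{eq:h} and
\eqref{eq:signs},
\begin{equation}\label{eq:means}
\lambda_k=|E|\,\EE\sum_Ig_I(i,j),\qquad
\lambda_{k+1}-\lambda_k=\frac{|E|}{m^2}\,\EE\sum_I\eps_Ic_I(w),
\end{equation}
where $I$ runs over $\cI_k$ and $i,j$ are arbitrary. Since \eqref{eq:hoeffding} holds
for \emph{every} $w$, we may apply it after Jensen's inequality. Expanding
$c_I(w)^2$, we get
\begin{equation}\label{eq:expand}
(\lambda_{k+1}-\lambda_k)^2\le\frac{K_0k}{m^3}\sum_{i,j,i',j'}T(i,j,i',j'),
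\end{equation}
where
\[
T=T(i,j,i',j')=|E|^2\,\EE\sum_Ig_I(i,j)\,g_I(i',j').
\]
There are three kinds of terms.
\begin{enumerate}[\rm(a)]
\item $j\ne j'$ (at most $m^4$ terms). Average over $z_{j'}$ first. By \eqref{eq:h},
the average of $|E|\,g_I(i',j')$ is at most $r_{i'}/\beta_k\le2/\beta_k$. So
\eqref{eq:means} gives $T\le2\lambda_k/\beta_k$.
\item $j=j'$ and $i=i'$ ($m^2$ terms). Here we use $|E|\,g_I(i,j)\le N/\beta_k$ on one
of the two factors, and obtain $T\le N\lambda_k/\beta_k$.
\item $j=j'$ and $i\ne i'$ (at most $m^3$ terms). Averaging over $z_j$ and using Lemma
\ref{lem:overlap},
\[
T\le|E|\,\frac{4^k}{\beta_k^2}\,
\EE\sum_I\bigl|(x_i+r_iI)\cap(x_{i'}+r_{i'}I)\bigr|
\lesssim\frac{N}{\beta_k^2}\,\EE|x_i-x_{i'}|^{-s}.
\]
For any $x$ we have
$\int_F|x-x'|^{-s}\,dx'\le2\int_0^{|F|/2}t^{-s}\,dt\lesssim|F|^{1-s}$. Hence
$T\lesssim N\beta_k^{-2}|F|^{-s}=\eta_k^2$.
\end{enumerate}
Inserting these bounds into \eqref{eq:expand},
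\[
(\lambda_{k+1}-\lambda_k)^2\lesssim
K_0\,k\Bigl(\Bigl(m+\frac Nm\Bigr)\frac{\lambda_k}{\beta_k}+\eta_k^2\Bigr).
\]
Since $m+N/m\le3\sqrt N$ and $\sqrt N/\beta_k\le\eta_k$, the claim \eqref{eq:step}
follows.

Completing the square, we see from \eqref{eq:step} that there is $C=C(s)$ with
\begin{equation}\label{eq:sqrt}
\sqrt{\lambda_{k+1}}\le\sqrt{\lambda_k}+C\sqrt{K_0\,k\,\eta_k}.
\end{equation}
We iterate this from the integer $\ell\ge1$ determined by
$2^{\ell-1}\le|E|^{-1}|F|^{-s}<2^\ell$. As $1\le|F|^{-s}<2^\ell|E|$, the inequality
\eqref{eq:sqrt} is available for all $k\ge\ell$, and
$\eta_\ell\le2^\ell|E|/\beta_\ell$. The same bound holds for $\lambda_\ell$, because
$\nu_\ell\le2^\ell/\beta_\ell$. So
\[
\max\{\lambda_\ell,\eta_\ell\}\le2\cdot2^{\ell(1-s)}|E|\le4\,|E|^s|F|^{-s(1-s)}.
\]
For $k\ge\ell$ we have $\eta_k\le2\cdot2^{-(k-\ell)(s-1/2)}\eta_\ell$. Since $s>1/2$,
it follows that $\sum_{k\ge\ell}\sqrt{k\eta_k}\lesssim\sqrt{\ell\eta_\ell}$. Summing
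\eqref{eq:sqrt} and squaring,
\[
\sup_{k\ge\ell}\lambda_k\lesssim\lambda_\ell+K_0\,\ell\,\eta_\ell
\lesssim K_0\,\ell\,|E|^s|F|^{-s(1-s)}.
\]
This proves the theorem, as $\ell\le\log_2\bigl(2/(|E||F|)\bigr)$.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:hoeffding} and \ref{lem:overlap}}

We use two standard facts. The first is Hoeffding's inequality \cite{Hoeffding}: if
$\eps_1,\ldots,\eps_n$ are independent uniform signs, $c\in\R^n$ and $\tau>0$, then
\[
\PP\Bigl(\Bigl(\sum_i\eps_ic_i\Bigr)^2>\tau\sum_ic_i^2\Bigr)\le2e^{-\tau/2}.
\]
The second is that $Q$ linear forms on $\R^D$ take at most $(2Q+1)^D$ sign patterns in
$\{-,0,+\}^Q$. To recall why, let $\phi(Q,D)$ be the largest possible number. The
points with a given pattern form a convex set. A further nonzero form splits this set
only if its kernel meets it, and then into at most three pieces. Thus
$\phi(Q,D)\le\phi(Q-1,D)+2\phi(Q-1,D-1)$, and the bound follows by induction from
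$\phi(0,D)=\phi(Q,0)=1$.

\begin{proof}[Proof of Lemma \ref{lem:hoeffding}]
Fix $k$ and $m$, and condition on $\cI_k$. Each $h_I$ is a step function whose jumps
lie in $Y=[1,2]\cap2^{-k-1}\Z$. So the vector $(c_I(w))_{I\in\cI_k}$ is determined by
the signs of the linear forms
\[
w\mapsto z_j-x_i-y\,r_i\qquad(1\le i,j\le m,\ y\in Y)
\]
on $\R^{3m}$. Their number $Q=m^2(2^{k+1}+1)$ satisfies $2Q+1\le2^{6k}$. Hence, as $w$
varies, the vector ranges over a set of at most $2^{18km}$ elements, and this set does
not depend on the signs $\eps_I$. By Hoeffding's inequality with $\tau=36km$, the
probability that \eqref{eq:hoeffding} fails with $K_0=36$ for some $w$ is at most
$2(2/e)^{18km}$. This is summable over $k,m\ge1$. By the Borel--Cantelli lemma, almost
surely $K_0=36$ works for all but finitely many pairs $(k,m)$. For each remaining pair,
$K_0=\beta_k$ works by the Cauchy--Schwarz inequality.
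\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Put $\delta=2^{-k}$. We first note that an interval of length $\rho\ge\delta$ meets
$\lesssim(\rho/\delta)^s$ members of $\cI_k$. For $\rho\ge1$ this is clear. Otherwise
take $j\le k$ with $2^{-j}\le\rho<2^{1-j}$. The interval meets at most four members of
$\cI_j$, and each of them contains $\beta_k/\beta_j\le2(\rho/\delta)^s$ members of
$\cI_k$.

Let $t=|x-x'|$. Every term of the sum is at most $2\delta$, so it suffices to show that
$\lesssim t^{-s}$ of the intersections are nonempty. If $t\le4\delta$, this holds
because $\beta_k\le\delta^{-s}$. Suppose that $t>4\delta$ and that $x+ry=x'+r'y'$ with
$y,y'\in I$. Then
\[
|x-x'+(r-r')y|=r'|y-y'|\le2\delta.
\]
Since $y\le2$ and $2\delta<t/2$, this forces $|r-r'|\ge t/4$. It follows that $y$ lies
within $8\delta/t$ of the point $(x'-x)/(r-r')$, which does not depend on $I$. So $I$
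meets a fixed interval of length $16\delta/t$, and by the first paragraph there are
$\lesssim t^{-s}$ such $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain85}
J.~Bourgain, \emph{Estimations de certaines fonctions maximales},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{Bourgain86}
J.~Bourgain, \emph{Averages in the plane over convex curves and maximal operators},
J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{BCK}
W.~Burstein, L.~Catani and B.~Krause, \emph{Pointwise convergence of random ergodic
averages at the $L^1$ endpoint}, preprint (2026), arXiv:2610.04106.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Laba}
I.~{\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures},
Ann. Fenn. Math. \textbf{46} (2021), 163--186.

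\bibitem{LP}
I.~{\L}aba and M.~Pramanik, \emph{Maximal operators and differentiation theorems for
sparse sets}, Duke Math. J. \textbf{158} (2011), 347--411.

\bibitem{Pisier}
G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire
d'Analyse Fonctionnelle 1980--1981, Exp. No.~V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{RdF}
J.~L.~Rubio de Francia, \emph{Maximal functions and Fourier transforms},
Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{RV}
M.~Rudelson and R.~Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian
measurements}, Comm. Pure Appl. Math. \textbf{61} (2008), 1025--1045.

\bibitem{SS}
P.~Shmerkin and V.~Suomala, \emph{New bounds on Cantor maximal operators},
Rev. Un. Mat. Argentina \textbf{64} (2022), 69--86; arXiv:2106.14818.

\bibitem{Stein}
E.~M.~Stein, \emph{Maximal functions. I. Spherical means},
Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

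\end{thebibliography}

\end{document}
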